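# Interferometric Detectors: The quantum limit on inspiral range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reach of a gravitational wave detector is usually quoted as the distance at which a neutron star inspiral has a signal-to-noise ratio of 8. Optical loss and classical noise put a ceiling on that ratio which no quantum technique can raise. We show that a source can be detected beyond the corresponding distance, at the same false alarm probability. For a general linear interferometer with Gaussian noise, we find the largest range allowed by quantum mechanics in the limit of rare false alarms. The optimization covers all input states, feedback and measurements, and the source parameters may be unknown. We also describe a photon counter that works at the usual threshold. When classical noise is one tenth of the loss noise, it reaches 29% farther than homodyne readout with unlimited squeezing. The results are theoretical and assume an ideal receiver.

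## 1. Introduction

The LIGO detectors have been compared by their inspiral range since their first coincident run. González [1] used the distance at which an optimally oriented neutron star binary has a signal-to-noise ratio (SNR) of 8. She reported up to 11 kpc in the E7 run, and 1.5 Mpc a year later. In the fourth observing run the angle-averaged ranges were about 150–160 Mpc [2].

Squeezed light now reduces the quantum noise, but it cannot remove the vacuum fluctuations admitted by optical loss. These leave a strain noise spectrum $S_q(f)$, which adds to the classical noise $S_{cl}(f)$. The range computed from $S_q+S_{cl}$ is the best that a linear readout can give.

A search, however, must decide whether a signal is present, and the noise spectrum alone does not say how well this can be done. For a tuned interferometer we will find that the ultimate range is governed by

$$
S_{\rm det}=\frac{\sqrt{S_q\,(S_q+S_{cl})}}{\operatorname{arsinh}\sqrt{S_q/S_{cl}}}\;\le\;S_{cl}+\tfrac23\,S_q . \tag{1}
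$$

We report no new measurement. Our improvement is on the best range known to be attainable in principle with given optics.

Section 2 describes the instrument and the linear limit. Section 3 derives the optimal range, and Section 4 presents a receiver for the usual threshold.

## 2. Interferometric detectors and their quantum noise

Quantum limits on interferometer noise were derived by Tsang, Wiseman and Caves [3], and with loss by Demkowicz-Dobrzański, Banaszek and Schnabel [4] and by Miao, Smith and Evans [5]. A recent internal squeezing design saturates the known bounds from internal loss [6]. Photon counting has been studied for stochastic signals [7,8] and for populations of weak post-merger signals [9].

The closest work on detecting a given waveform is that of Tsang and Nair [10], who bound the error probabilities by fidelities and analyze counting receivers. Tsang [11] gives bounds with loss. Coherent signals in thermal noise go back to Helstrom [12]. Error exponents are known for many copies of a given Gaussian state [13,14], including under Gaussian measurements [15]. Here we obtain matching bounds for a single transient with unknown parameters, in an instrument with memory, loss and colored noise, under arbitrary control.

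We divide a stretch of data into time bins. In each bin, light enters and leaves through the ports available to the experimenter, such as the dark port. Everything else is *hidden*: cavity fields, mirrors, loss ports and heat baths. The hidden modes start in a Gaussian state of zero mean. The dynamics is linear, and the strain produces displacements.

We collect the input, output and initial hidden quadratures into vectors $a$, $b$ and $e$. Then

$$
b=Xa+n+d,\qquad n=Te, \tag{2}
$$

where $X$ is causal and the real vector $d$ is linear in the strain. This model includes recycling cavities, detuning, radiation pressure and networks of detectors. Classical Gaussian noise is represented by commuting hidden quadratures.

The vacuum has unit variance, and $[a,a^T]=2\sigma$, with $\sigma=\begin{pmatrix}0&i\\-i&0\end{pmatrix}$ for each mode. Since $b$ is also canonical when no feedback is applied,

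$$
\langle nn^T\rangle=Y+\Delta,\qquad \Delta=\sigma-X\sigma X^T, \tag{3}
$$

where $Y$ is the symmetrized covariance. We assume that $\Delta$ is invertible and $Y+\Delta>0$. An arbitrarily small output loss and classical noise ensure both.

A *strategy* may inject any states, keep a quantum memory, and make each input depend coherently on earlier outputs. It ends by raising an alarm or not. We write $\alpha$ for its false alarm probability and $p$ for its detection probability. Let $\tau_d$ be the Gaussian state of the modes spanned by $n$, with mean $d$ and covariance $Y$.

**Lemma.** *For every strategy there is an operator $0\le E\le1$ such that the alarm probability is $\operatorname{Tr}E\tau_d$ for all $d$. Conversely, every such $E$ can be approached by injecting one beam of a two-mode squeezed vacuum.*

This extends an argument known for memoryless channels [16,17].

*Proof.* At $d=0$, the alarm probability is the expectation of some operator $0\le E'\le1$ in the initial hidden state. Displace that state by $w$. The displacement commutes with the experimenter's operations and passes linearly through the instrument, so its only observable effect is to add $Tw$ to $d$.

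Since $\Delta$ is invertible, the hidden modes split into those spanned by $n$ and a complement. Displacements of the complement have $Tw=0$. Thus $E'$ commutes with all of them, and $E'=E\otimes1$. Choosing $w$ with $Tw=d$ proves the first statement.

For the converse, amplify two vacua $a_0,c_0$ with gain $g$ in each bin:

$$
a=\sqrt g\,a_0+\sqrt{g-1}\,Zc_0,\qquad Zc=\sqrt{g-1}\,a_0+\sqrt g\,Zc_0 . \tag{4}
$$

Here $Z$ reverses the phase quadratures. Inject $a$ and keep the idler $c$. The accessible operators

$$
b-XZc=n+d+X(a-Zc)
$$

have the same commutators as $n$. Their mean is $d$, and their covariance is $Y+2(\sqrt g-\sqrt{g-1})^2XX^T$. As $g\to\infty$, their Gaussian state tends to $\tau_d$ in trace norm, uniformly in $d$. ∎

We call a strategy *linear* if it uses Gaussian states, linear optics and amplifiers, and homodyne detection, with any classical feedback and analysis. All its components have nonnegative Wigner functions. Its statistics are therefore those of a randomized test on a classical Gaussian vector with mean $d$ and covariance $Y$. The Neyman–Pearson lemma gives

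$$
p\le Q\big(Q^{-1}(\alpha)-\rho_{\rm lin}\big),\qquad \rho_{\rm lin}^2=d^TY^{-1}d, \tag{5}
$$

where $Q$ is the Gaussian tail probability. A matched filter approaches equality as $g\to\infty$. In particular, the SNR-8 distance is the distance at which $p=1/2$ for $\alpha=Q(8)\simeq e^{-35.01}$.

The number $\rho_{\rm lin}^2$ is also the quantum Fisher information of $\tau_d$ for the signal amplitude [18]. By the Lemma, it is the quantum Cramér–Rao limit for *all* strategies. This is the benchmark we will exceed.

## 3. Detection Range

The figure of merit that replaces $\rho_{\rm lin}$ is

$$
\rho_{\rm det}^2=\frac12\int_{-1}^{1}d^T(Y+t\Delta)^{-1}d\;dt . \tag{6}
$$

By Williamson's theorem, $\tau_0$ is a product of thermal modes with quadrature variances $\nu_j>1$. The signal displaces mode $j$ by a complex amplitude $\zeta_j$. Put

$$
\mu_j=|\zeta_j|^2,\qquad \beta_j=\ln\frac{\nu_j+1}{\nu_j-1},\qquad \bar\beta=\max_j\beta_j .
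$$

The integrand of (6) is $\sum_j4\mu_j\nu_j/(\nu_j^2-t^2)$, so

$$
\rho_{\rm lin}^2=\sum_j\frac{4\mu_j}{\nu_j},\qquad \rho_{\rm det}^2=2\sum_j\beta_j\mu_j . \tag{7}
$$

Hence $\rho_{\rm det}>\rho_{\rm lin}$ for every nonzero signal. The quantity $D=\rho_{\rm det}^2/2$ is the relative entropy of $\tau_d$ to $\tau_0$ [13]. It is the mean of the random variable

$$
W=\sum_j\beta_j\,(K_j^+-K_j^-), \tag{8}
$$

where the $K_j^\pm$ are independent Poisson variables with means $\mu_j(\nu_j\pm1)/2$.

**Theorem 1.**

*(a) Given any $M$ candidate signals, let $\Lambda=\ln(M/\alpha)>1$. There is a single strategy, with false alarm probability at most $\alpha$, that detects each candidate with probability*

$$
p\ge \Pr(W\ge\Lambda+\ln\Lambda)-\Lambda^{-1/2},
$$

*where $W$ is computed for that candidate.*

*(b) Let a signal $d$ occur in one of $R$ independent, identical stretches, chosen uniformly at random. Let $\Lambda=\ln(R/\alpha)>1$ and $\alpha\le\Lambda^{-2}$. Every strategy with total false alarm probability at most $\alpha$ has*

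$$
p\le \Pr(W\ge\Lambda-3\ln\Lambda)+4\Lambda^{-1/2},
$$

*even if it carries quantum memory between stretches.*

Neither error term depends on the number of time bins. This matters because an inspiral occupies far more than $\Lambda$ bins.

*Proof.* We first identify $W$. In the number basis, write $\tau_0=\sum_m\lambda_m|m\rangle\langle m|$ and $\tau_d=U\tau_0U^\dagger$, where $U$ is a displacement. Following Nussbaum and Szkoła [19], give the pair $(l,m)$ the probability $\lambda_m|U_{lm}|^2$, and set

$$
W_{lm}=\ln(\lambda_m/\lambda_l)=\sum_j\beta_j(l_j-m_j).
$$

The modes are independent. For one mode with number operator $\hat N$, the operator $e^{-i\theta\hat N}U^\dagger e^{i\theta\hat N}U$ equals $e^{i\mu\sin\theta}$ times a displacement by $\zeta(1-e^{-i\theta})$. Its thermal average is

$$
\mathbb E\,e^{i\theta(l-m)}=\exp\big[i\mu\sin\theta-\nu\mu(1-\cos\theta)\big].
$$

This is the characteristic function of $K^+-K^-$. Thus $W_{lm}$ has the distribution (8).

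*Part (a).* For one candidate we use Li's construction [20]. Fix a level $\ell$. Let $P_m$ project on the number states $l$ with $\lambda_l\le e^{-\ell}\lambda_m$. Put $\psi_m=P_mU|m\rangle$, and let $\Pi$ project on the closed span of these vectors. Since $\langle\psi_m|U|m\rangle=\|\psi_m\|^2$, we have $\|\Pi U|m\rangle\|\ge\|\psi_m\|$. Therefore

$$
\operatorname{Tr}\Pi\tau_d\ge\sum_m\lambda_m\|\psi_m\|^2=\Pr(W\ge\ell).
$$

Now orthonormalize any finite set of the $\psi_m$ in order of increasing $\lambda_m$. The $P_m$ are nested, so the vector obtained at step $m$ lies in the range of $P_m$. Its weight in $\tau_0$ is at most $e^{-\ell}\lambda_m$. Summing, and then enlarging the set, gives $\operatorname{Tr}\Pi\tau_0\le e^{-\ell}$.

The projectors $\Pi_i$ for different candidates need not commute. We combine them by a variant of the quantum OR test [21]:

$$
E=1-e^{-\kappa H},\qquad H=\sum_{i=1}^M\Pi_i .
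$$

By the Trotter formula, this test is approached by cycling $J\to\infty$ times through weak measurements with no-alarm operators $e^{-\kappa\Pi_i/2J}$. Inversion reverses operator order, so $e^{-\kappa H}\le(1+\kappa H)^{-1}\le(1+\kappa\Pi_i)^{-1}$. Hence

$$
\frac{\kappa}{1+\kappa}\,\Pi_i\le E\le\kappa H . \tag{9}
$$

Take $\kappa=\sqrt\Lambda$ and $\ell=\Lambda+\ln\Lambda$. The false alarm probability is at most $\alpha/\sqrt\Lambda$, and $p\ge\Pr(W\ge\ell)-1/(1+\sqrt\Lambda)$. Both bounds are strictly better than required, so a finite gain $g$ in the Lemma suffices.

*Part (b).* We use a truncated second moment argument, related to convex splitting [22]. Write $U\tau_0^{1/2}=A+B$, with

$$
A_{lm}=\frac{U_{lm}\sqrt{\lambda_m}}{1+e^{W_{lm}-\ell}},\qquad
B_{lm}=\frac{U_{lm}\sqrt{\lambda_m}}{1+e^{\ell-W_{lm}}}.
$$

Both have Hilbert–Schmidt norm at most 1, and

$$
\|B\|_2^2=\mathbb E\,(1+e^{\ell-W})^{-2}\le\Pr(W\ge\ell-\ln\Lambda)+\Lambda^{-2}. \tag{10}
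$$

We also have $A=\tau_0^{1/2}V$, where $V_{lm}=\tfrac12e^{\ell/2}U_{lm}\operatorname{sech}[(W_{lm}-\ell)/2]$. The identity $\operatorname{sech}(y/2)=\int e^{ity}\operatorname{sech}(\pi t)\,dt$ gives

$$
V=\frac{e^{\ell/2}}2\int_{-\infty}^{\infty}e^{-it\ell}\,\tau_0^{-it}U\tau_0^{it}\,\operatorname{sech}(\pi t)\,dt .
$$

The integral is an average of unitaries. Thus $G=VV^\dagger$ satisfies $0\le G\le e^\ell/4$, and $\operatorname{Tr}\tau_0G=\|A\|_2^2\le1$.

Apply the Lemma to all $R$ stretches together. It gives a test $E$ with $\operatorname{Tr}\omega E\le\alpha$, where $\omega=\tau_0^{\otimes R}$. On Hermitian operators, use the inner product

$$
(F,F')=\operatorname{Tr}\,\omega^{1/2}F\omega^{1/2}F'.
$$

Let $G_i$ be $G$ acting on stretch $i$, and let $\bar G$ be their average. Then $(E,E)\le\alpha$ and $(G_i,G_i)\le e^\ell/4$, while $(G_i,G_j)\le1$ for $i\ne j$. By Cauchy–Schwarz,

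$$
(\bar G,E)\le\delta^2,\qquad \delta=\big[\alpha\,(1+e^\ell/4R)\big]^{1/4}.
$$

Let $A_i$ and $B_i$ be $A$ and $B$ on stretch $i$, tensored with $\tau_0^{1/2}$ on the others. We have

$$
p=\frac1R\sum_i\|E^{1/2}(A_i+B_i)\|_2^2,\qquad \frac1R\sum_i\|E^{1/2}A_i\|_2^2=(\bar G,E).
$$

The triangle inequality gives $\sqrt p\le\delta+\|B\|_2$. Since $\sqrt p$ and $\|B\|_2$ are at most 1, it follows that $p\le\|B\|_2^2+2\delta$. Take $\ell=\Lambda-2\ln\Lambda$. Then $\delta\le(5/4)^{1/4}\Lambda^{-1/2}$, and (10) finishes the proof. ∎

**Corollary.** *There is a constant $C$, depending only on $\bar\beta$, such that the following holds for $\Lambda\ge C$.*

- *In case (a), $p\ge1/2$ for every candidate with $\rho_{\rm det}^2\ge2\Lambda+2\ln\Lambda+C$.*
- *In case (b), $p<1/2$ whenever $\rho_{\rm det}^2\le2\Lambda-6\ln\Lambda-C$.*

*Proof.* The variance of $W$ is $\Sigma^2=\sum_j\beta_j^2\nu_j\mu_j$. Since $2\le\beta_j\nu_j\le2+\beta_j$, we have $2D\le\Sigma^2\le(2+\bar\beta)D$. For $D\le\Lambda/2$, Chebyshev's inequality settles case (b).

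Otherwise $\Sigma^2\ge\Lambda$. Apply the Berry–Esseen theorem to $W$, split into arbitrarily many identically distributed independent pieces. The error of the normal approximation is at most a constant times $\sum_j\beta_j^3\nu_j\mu_j/\Sigma^3\le\bar\beta/\sqrt\Lambda$.

In both cases, $D$ differs from the level in Theorem 1 by at least $C/2$. This moves the normal probability away from $1/2$ by at least a constant times $\min(1,C/\sqrt\Lambda)$. For large $C$, that shift exceeds all the errors. ∎

In a real search the masses, phase, arrival time and distance vary continuously. Consider a fixed waveform family that is Lipschitz in finitely many bounded parameters, with amplitudes up to a power of $\Lambda$. It can be covered to within $\rho_{\rm det}(d-d')\le\Lambda^{-1/2}$ by $\Lambda^{O(1)}$ templates per stretch. By Pinsker's inequality, replacing $d$ with $d'$ changes $p$ by at most $\rho_{\rm det}(d-d')/2$, which is absorbed in the errors above.

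Thus $\ln M=\ln R+O(\ln\Lambda)$, and the two bounds meet. **One strategy attains, for all sources in the family at once, the optimal threshold**

$$
\rho_{\rm det}^2=2\Lambda+O(\ln\Lambda),\qquad\Lambda=\ln(R/\alpha). \tag{11}
$$

For linear strategies, (11) holds with $\rho_{\rm lin}$ in place of $\rho_{\rm det}$. The union bound gives one direction. For the other, truncating the classical likelihood ratio at $e^\ell$ in the second moment argument gives $p\le\Pr(W>\ell)+[\alpha(1+e^\ell/R)]^{1/2}$. Here $W$ is Gaussian, with mean $\rho_{\rm lin}^2/2$ and variance $\rho_{\rm lin}^2$.

At fixed observed masses the strain falls inversely with distance. The ratio of the two optimal ranges is therefore

$$
\frac{r_{\rm det}}{r_{\rm lin}}=\frac{\rho_{\rm det}}{\rho_{\rm lin}}\left[1+O\!\left(\frac{\ln\Lambda}{\Lambda}\right)\right]. \tag{12}
$$

We now express this in terms of spectra. Let the instrument be stationary, with bounded transfer functions and noise spectra, and with $Y(f)\pm\Delta(f)$ uniformly positive. Let $v(f)$ be its response to strain, normalized so that $1/|v|^2$ is the one-sided shot noise. As the stretch grows around a signal $h$ of finite energy,

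$$
\rho_{\rm det}^2\to4\int_{f>0}\frac{|\tilde h|^2}{S_{\rm det}}\,df,\qquad
\frac1{S_{\rm det}(f)}=\frac12\int_{-1}^1v^\dagger\,[Y(f)+t\Delta(f)]^{-1}v\;dt . \tag{13}
$$

To see this, use $d^\dagger F^{-1}d=\sup_u(2\operatorname{Re}u^\dagger d-u^\dagger Fu)$. On a finite stretch, $Y+t\Delta$ is the restriction of the stationary operator, plus a nonnegative term from vacuum that entered the ports earlier. The stationary value is therefore an upper bound.

For fixed $u$ of finite support, the extra term vanishes as the start of the stretch recedes. This gives convergence for each $t$, and dominated convergence gives (13). The uniform spectral bounds also keep $\bar\beta$ bounded. The value at $t=0$ gives the usual noise spectrum, $1/S_{\rm lin}=v^\dagger Y^{-1}v$.

Finally, take a tuned interferometer with negligible radiation pressure. Then $X(f)$ is a scalar with $|X|^2=1-\epsilon(f)$, where $\epsilon$ is the total loss, and $v$ lies along the phase quadrature. We have

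$$
Y=\epsilon\,1+S_{cl}\,vv^\dagger,\qquad \Delta=\epsilon\,\sigma,\qquad S_q=\epsilon/|v|^2 .
$$

Inverting the $2\times2$ matrix gives

$$
v^\dagger(Y+t\Delta)^{-1}v=\frac1{S_{cl}+(1-t^2)S_q}. \tag{14}
$$

At $t=0$ we recover $S_{\rm lin}=S_q+S_{cl}$. Integration over $t$ gives the formula in (1), and Jensen's inequality gives the bound stated there.

For an inspiral, the optimal range thus exceeds the Cramér–Rao range by the limiting factor

$$
\left[\frac{\int f^{-7/3}\,S_{\rm det}^{-1}\,df}{\int f^{-7/3}\,(S_q+S_{cl})^{-1}\,df}\right]^{1/2}.
$$

At least one third of the loss noise drops out at every frequency. The factor grows without bound as $S_{cl}/S_q\to0$, with the limit of rare false alarms taken first.

## 4. Photon Counting at a Threshold of 8

The corrections in (12) need not be small at $\alpha=Q(8)$, so we treat this threshold directly. The receiver counts photons in a single mode selected by the matched filter.

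Write $\Delta=i\Gamma$, and define

$$
u=\frac{Y^{-1}d}{\rho_{\rm lin}},\qquad \frac1{\nu^2}=u^T\Gamma Y^{-1}\Gamma^Tu,\qquad q=e^{-\beta}=\frac{\nu-1}{\nu+1}.
$$

The number $\rho_{\rm lin}^2/\nu^2$ is the coefficient of $t^2$ in the integrand of (6). For a tuned interferometer and a long stretch, (14) then gives

$$
\frac1{\nu^2}=\frac{\int|\tilde h|^2\,S_q\,S_{\rm lin}^{-2}\,df}{\int|\tilde h|^2\,S_{\rm lin}^{-1}\,df}.
$$

So $s=\nu^2-1$ is the ratio of classical to quantum noise power at the output of the matched filter, whatever the shapes of the spectra.

**Theorem 2.** *For every positive integer $k$, a test that counts photons in one mode of $\tau_d$ has $\alpha=q^k$, and has $p\ge1/2$ whenever $\rho_{\rm lin}^2\ge4k/\nu$.*

*Proof.* Put $u'=\nu Y^{-1}\Gamma^Tu$. The operators $u^Tn$ and $u'^Tn$ have unit variance and commutator $2i/\nu$. Since $u^T\Gamma u=0$, they are uncorrelated, and their means in $\tau_d$ are $\rho_{\rm lin}$ and 0.

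Multiplied by $\sqrt\nu$, they form one thermal mode of variance $\nu$, carrying $\mu=\nu\rho_{\rm lin}^2/4$ signal photons. We raise an alarm if its count $N$ is at least $k$. With no signal, $N$ is geometric and $\alpha=q^k$.

With a signal, the generating function of a displaced thermal state can be written as

$$
\mathbb E\,y^{N+1}=\gamma(y)\,e^{\mu(1-q)[\gamma(y)-1]},\qquad \gamma(y)=\frac{(1-q)y}{1-qy}.
$$

Hence $N+1$ is distributed as the number of trials needed for $K+1$ successes, where each trial succeeds with probability $1-q$ and $K$ is Poisson with mean $\mu(1-q)$. The event $N\ge k$ says that the first $k$ trials contain at most $K$ successes. Therefore

$$
p=\Pr\big[K+\operatorname{Binomial}(k,q)\ge k\big], \tag{15}
$$

with independent terms. At $\mu=k$, the sum has mean exactly $k$.

Jogdeo and Samuels [23] proved that a sum of independent Bernoulli variables with integer mean has that mean as a median. Approximating $K$ by binomial variables of the same mean gives $p\ge1/2$. Finally, (15) increases with $\mu$. ∎

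Table 1 evaluates these formulas, using the smallest $k$ for which $q^k<Q(8)$.

**Table 1.** Guaranteed performance at false alarm probability below $Q(8)$ and detection probability $1/2$. Gains are relative to the best linear strategy, which needs $\rho_{\rm lin}=8$. The last column is the optimal limiting gain (12) when $S_{cl}/S_q$ is constant.

| $s$ | $\beta$ | $k$ | Sufficient $\rho_{\rm lin}$ | Range gain | Euclidean volume gain | Limit $\sqrt{\nu\beta/2}$ |
|---|---|---|---|---|---|---|
| 1 | 1.763 | 20 | 7.53 | 1.06 | 1.20 | 1.12 |
| 0.25 | 2.887 | 13 | 6.82 | 1.17 | 1.61 | 1.27 |
| 0.1 | 3.737 | 10 | 6.18 | 1.29 | 2.17 | 1.40 |
| 0.01 | 5.996 | 6 | 4.89 | 1.63 | 4.38 | 1.74 |

Most of the gain survives in a bank of any size. Take $M$ templates with $s=0.1$, and combine their counting projectors by (9), with $k=\kappa=10$. The total false alarm probability is at most $10Mq^{10}\simeq Me^{-35.07}$. This is below $MQ(8)$, the union bound for $M$ matched filters at threshold 8.

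At $\rho_{\rm lin}=6.3$, the mean of $K$ exceeds 10.1, so $\Pr(K\ge10)>0.554$. Equations (9) and (15) then give $p>\tfrac{10}{11}\times0.554>1/2$ for each template.

Finite entanglement is also enough. From (4),

$$
b-\sqrt{1-1/g}\;XZc=n+d+Xa_0/\sqrt g .
$$

Theorem 2 applies to these operators with their own moments. In the tuned case, this replaces $\epsilon$ by $\epsilon+(1-\epsilon)/g$. The case $g=1$ needs no idler and describes an unsqueezed interferometer.

As an example, take flat spectra in units of unsqueezed shot noise, with $\epsilon=0.25$ and $S_{cl}=0.03$. Unlimited squeezing gives a total noise of 0.28. A gain $g=15$, which is 17.6 dB of two-mode squeezing, gives a total of 0.33 with $s=0.1$. In spite of its higher noise spectrum, the counting detector reaches farther, by the factor

$$
\frac{8}{6.18}\sqrt{\frac{0.28}{0.33}}\simeq1.19 .
$$

The idler must be well protected. If its transmission is $\eta_c$, we rescale it by $\eta_c^{-1/2}$. This adds $(1-\epsilon)(1-1/g)(\eta_c^{-1}-1)$ to both quadrature variances, and subtracts the same amount from the coefficient of $\sigma$. With $\eta_c=0.99$, the example has total noise 0.337, $\nu=1.098$ and $k=12$. Its gain falls to 1.10.

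Strong single-beam squeezing does not give this advantage. After loss, its large amplitude fluctuations leave the output highly mixed. Then $\nu\to\infty$, and the two quantities in (7) coincide. The idler allows those fluctuations to be subtracted as well.

## 5. Conclusions

The quantum Cramér–Rao bound limits the noise spectrum of an interferometer, but it underestimates how far the instrument can detect a source. For rare false alarms, the optimal range is set by (13), which reduces to (1) for a tuned detector. No input state, feedback or measurement does better at leading order, and a single strategy attains this range for a whole family of inspirals.

At the conventional threshold, a one-mode photon counter already exceeds every linear readout by the amounts in Table 1. We have not determined the exact optimum at that finite threshold.

The gain is small where classical noise dominates, and it assumes Gaussian noise. It also requires a nearly lossless idler and receiver, and a search over many templates requires quantum memory and nondestructive counting. These requirements go beyond present observatories, so the results give a target for future readout designs.
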